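\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\roots}{\mathfrak{R}^v}
\newcommand{\pos}{\mathfrak{N}^v}
\newcommand{\rect}{\mathfrak{N}}
\newcommand{\mon}{\mathfrak{S}}
\newcommand{\other}{\mathfrak{T}}
\newcommand{\chain}{\mathfrak{C}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Hilbert functions of points on Schubert varieties\\
in the Grassmannian: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sintro}

The starting point of this note is the paper \cite{kr} of Kodiyalam and
Raghavan. It determines the Hilbert function of the tangent cone at an
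arbitrary point of a Schubert variety in the Grassmannian. The answer, which
had been conjectured by Kreiman and Lakshmibai \cite{kl}, is that this function
counts certain monomials, called \emph{dominated}, in the local co-ordinates.

The proof in \cite{kr} takes a basis of the co-ordinate ring of the tangent
cone from standard monomial theory, and then constructs a bijection between
that basis and the dominated monomials. Most of the paper goes into the
bijection.

Here we show directly that the dominated monomials are a basis. Give the
co-ordinate $X_{rc}$ the weight $rc$. A monomial that is not dominated can be
rewritten, by expanding one minor, in terms of heavier monomials; so the
dominated monomials span. To see that they are independent, we make a
substitution
\[
X_{rc}\longmapsto \sum_{j=1}^{h(r,c)}a_{rj}b_{jc}
\]
in a supposed relation and read off a single coefficient. The only tool in
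either half is the rearrangement inequality. We use no standard monomials, no
bijection, and no induction over a family of varieties, and we do not need to
know generators for the ideal of the Schubert variety. The argument is the same
in all characteristics.

The theorem and the resulting formula for the multiplicity are stated in
\S\ref{stheorem}. In \S\ref{sreduction} the variety and the notion of
domination are both described in terms of one family of rectangles. The proof
is in \S\ref{sproof}. It also yields the Gr\"obner basis of \cite{kr} and a
description of the tangent cone as a join; these are recorded in
\S\ref{sinterpretation}.

Several other approaches are known. Krattenthaler \cite{kra} proved the
multiplicity formula. Kreiman \cite{kreiman} recast the bijection of \cite{kr}
as a bounded Robinson--Schensted--Knuth correspondence; his paper also
describes a proof by Kreiman and Lakshmibai along the lines of \cite{kr}. Up to
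an affine factor, the tangent cones are one-sided mixed ladder determinantal
varieties (see \cite{rrw} for this connection). Gr\"obner bases for these have
been obtained by geometric vertex decomposition in Knutson--Miller--Yong
\cite{kmy} and by liaison in Gorla--Migliore--Nagel \cite{gmn}. Knutson
\cite{knutson} and Li--Yong \cite{ly} degenerate more general Schubert
varieties near a fixed point. These methods need more machinery than ours, and
they also give more, for instance the Cohen--Macaulay property.

The closest earlier work is that of Sturmfels and Sullivant \cite[\S4]{ss},
which builds on Simis--Ulrich \cite{su} and is surveyed in \cite{conca}. They
prove that the minors of a fixed size of a generic matrix form a Gr\"obner
basis. Their idea is to match the decomposition of a matrix into summands of
rank one with the decomposition of a poset given by Dilworth's theorem. We take
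this idea from them, replacing their results on initial ideals of joins by the
computation of one coefficient. With $h(r,c)$ constant, our substitution is the
classical generic point of a determinantal variety (see, for example,
\cite{brw}). The partition of a monomial by depth is Mirsky's \cite{mirsky},
and is also the first step of the bijection in \cite{kr}. What we add is the
variable cut-off $h(r,c)$, which meets all the rank conditions at once
(Lemma~\ref{lpsi}), and the observation that the depths in a dominated monomial
never exceed it.

\section{The Theorem}\label{stheorem}

We follow the notation of \cite{kr}. The ground field $k$ has arbitrary
characteristic. Schubert varieties and their tangent cones are compatible with
extension of the field, so we take $k$ to be algebraically closed.

Let $G_{d,n}$ be the Grassmannian of $d$-dimensional subspaces of $k^n$, and
$e_1,\ldots,e_n$ the standard basis of $k^n$. Write $I(d,n)$ for the set of
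subsets $u=\{u_1<\cdots<u_d\}$ of $\{1,\ldots,n\}$, with the partial order in
which $u\le w$ means $u_i\le w_i$ for all $i$. Let $e^u\in G_{d,n}$ be the span
of $e_{u_1},\ldots,e_{u_d}$, and $B$ the group of invertible upper triangular
matrices. By reduction to echelon form, every $B$-orbit in $G_{d,n}$ contains
one of the points $e^u$. The \emph{Schubert variety} $X_w$ is the closure of
$Be^w$, with its reduced structure. Its local rings are therefore all
represented at the points $e^v$ that it contains, and these are the ones with
$v\le w$ (see \S\ref{sreduction}). From now on $v\le w$ are fixed.

Put
\[
\roots=\{(r,c)\mid r\in\{1,\ldots,n\}\setminus v,\ c\in v\},
\qquad
\pos=\{(r,c)\in\roots\mid r>c\}.
\]
We call $r$ the \emph{row} and $c$ the \emph{column} of $(r,c)$. A
\emph{monomial} in $\roots$ is a finite multiset of elements of $\roots$. We
identify it with the corresponding product of variables in the polynomial ring
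$P=k[X_{rc}\mid (r,c)\in\roots]$.

For elements of $\pos$, write $(r,c)>(r',c')$ if $r>r'$ and $c<c'$. A
\emph{$v$-chain} is a sequence $(r_1,c_1)>\cdots>(r_t,c_t)$ in $\pos$. It is
\emph{$w$-dominated} if
\begin{equation}\label{edom}
\bigl(v\setminus\{c_1,\ldots,c_t\}\bigr)\cup\{r_1,\ldots,r_t\}\ \le\ w.
\end{equation}
A monomial in $\roots$ is \emph{$w$-dominated} if all the $v$-chains that it
contains are. Let $S^v_w(m)$ be the set of $w$-dominated monomials of
degree~$m$.

\begin{theorem}[{\cite[Theorem 2.1]{kr}}]\label{tmain}
Let $R=\bigoplus_m R(m)$ be the associated graded ring of the local ring of
$X_w$ at $e^v$ with respect to its maximal ideal. Then
$\dim_k R(m)=|S^v_w(m)|$ for every $m\ge0$.
\end{theorem}

\begin{corollary}[{\cite[Corollary 2.2]{kr}}]\label{cmain}
The multiplicity of $X_w$ at $e^v$ is the number of square-free $w$-dominated
monomials of the largest possible degree.
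\end{corollary}

\begin{proof}
Whether a monomial is $w$-dominated depends only on its support. For $m\ge1$, a
set of $s\ge1$ variables is the support of $\binom{m-1}{s-1}$ monomials of
degree $m$. So each $w$-dominated support of the largest size contributes $1$
to the multiplicity, and the others contribute nothing. (If the only such
support is empty, then $R=k$ and the multiplicity is $1$.)
\end{proof}

\section{Reduction of the proof to linear algebra}\label{sreduction}

This section only translates the definitions. The material is standard, and we
include the proofs for completeness. For $u\in I(d,n)$ and $1\le l\le n$, put
$u^l=u\cap\{1,\ldots,l\}$. Then $u\le w$ if and only if $|u^l|\ge|w^l|$ for all
$l$. Define
\[
h_l=|v^l|-|w^l|\ \ge 0,
\qquad
\rect_l=\{(r,c)\in\roots\mid c\le l<r\}.
\]
Each $\rect_l$ is a rectangle, that is, a set of rows times a set of columns,
and it lies in $\pos$.

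Let $E_l$ be the span of $e_1,\ldots,e_l$. As a set,
\begin{equation}\label{eschubert}
X_w=\{U\in G_{d,n}\mid \dim(U\cap E_l)\ge|w^l|\text{ for all }l\}.
\end{equation}
Indeed, the right side is closed, and it is the union of the orbits $Be^u$ with
$u\le w$, because $\dim(U\cap E_l)=|u^l|$ on $Be^u$. It remains to see that
$e^u\in X_w$ for $u<w$. Take the largest $i$ with $u_i<w_i$. Raising $u_i$ by
$1$ gives an element $u'\le w$ of $I(d,n)$. Replacing $e_{u_i}$ by
$e_{u_i}+te_{u_i+1}$ in the basis of $e^u$ gives a point of $Be^{u'}$ for every
$t\ne0$. So $e^u\in X_{u'}$, and descending induction on $u$ proves
(\ref{eschubert}).

The subspaces that have a basis of the form
\[
y_c=e_c+\sum_{r\notin v}x_{rc}e_r\qquad(c\in v)
\]
make up an open subset of $G_{d,n}$. It is an affine space with co-ordinate
ring $P$ and origin $e^v$. Let $Y$ be its intersection with $X_w$, and let
$I\subset P$ be the ideal of \emph{all} polynomials that vanish on $Y$.

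\begin{lemma}\label{lrect}
\mbox{}
\begin{enumerate}
\item A point $(x_{rc})$ lies in $Y$ if and only if, for every $l$, the matrix
$(x_{rc})_{(r,c)\in\rect_l}$ has rank at most $h_l$.
\item A monomial $\mon$ is $w$-dominated if and only if, for every $l$, all
$v$-chains in $\mon\cap\rect_l$ have length at most $h_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A vector $\sum\lambda_cy_c$ lies in $E_l$ exactly when $\lambda_c=0$ for
all columns $c>l$ and $\sum_{c\le l}x_{rc}\lambda_c=0$ for all rows $r>l$. The
span $U$ of the $y_c$ therefore satisfies
$\dim(U\cap E_l)=|v^l|-\rank\,(x_{rc})_{(r,c)\in\rect_l}$. Now apply
(\ref{eschubert}).

(2) Given a $v$-chain, let $u$ be the left side of (\ref{edom}). Since
$c_i<r_i$,
\[
|v^l|-|u^l|=\#\{i\mid c_i\le l\}-\#\{i\mid r_i\le l\}
=\#\{i\mid (r_i,c_i)\in\rect_l\}.
\]
So $u\le w$ if and only if, for every $l$, at most $h_l$ members of the chain
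lie in $\rect_l$. Those members themselves form a $v$-chain, and the assertion
follows.
\end{proof}

By (1), $Y$ is stable under scaling, so $I$ is homogeneous. Hence $R\cong P/I$
as graded rings. To prove Theorem~\ref{tmain}, it is thus enough to show that
the $w$-dominated monomials form a basis of $P/I$.

\section{The Proof}\label{sproof}

By the last remark, the theorem follows from the next two propositions.

\begin{proposition}\label{pspan}
The $w$-dominated monomials span $P/I$.
\end{proposition}

\begin{proposition}\label{pindep}
The $w$-dominated monomials are linearly independent in $P/I$.
\end{proposition}

\subsection{Preparation}\label{sspreparation}

The \emph{weight} of a monomial $\mon$ is $\wt(\mon)=\sum_{(r,c)\in\mon}rc$,
the sum being taken with multiplicities. A \emph{rearrangement} of $\mon$ is a
monomial in $\roots$ with the same multiset of rows and the same multiset of
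columns as $\mon$. We need the rearrangement inequality \cite[\S10.2]{hlp} in
the following form.

\begin{lemma}\label{lrearr}
Let $\mon$ be a monomial in $\pos$, and $\other\ne\mon$ a rearrangement of it.
\begin{enumerate}
\item If $\mon$ contains no $v$-chain of length two, then
$\wt(\other)<\wt(\mon)$.
\item If $\mon$ is a $v$-chain, then $\wt(\other)>\wt(\mon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r>r'$ and $c<c'$, then exchanging the pair $(r,c),(r',c')$ for
$(r,c'),(r',c)$ raises the weight by $(r-r')(c'-c)>0$. A heaviest rearrangement
thus admits no such exchange. Only one rearrangement admits none, namely the
one that matches the rows in weakly increasing order with the columns in weakly
increasing order. In case (1) this is $\mon$. Likewise a lightest rearrangement
admits no exchange in the reverse direction, so it matches the rows in weakly
decreasing order with the columns in weakly increasing order. In case (2) this
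is $\mon$.
\end{proof}

\subsection{Proof of Proposition~\ref{pspan}}\label{ssspan}

Suppose that $\mon$ is not $w$-dominated. By Lemma~\ref{lrect}~(2), it contains
a $v$-chain $\chain\subseteq\rect_l$ of length $h_l+1$, for some $l$. The minor
of $(X_{rc})$ on the rows and columns of $\chain$ belongs to $I$, by
Lemma~\ref{lrect}~(1). One of its terms is $\pm\chain$, and the others are
strictly heavier, by Lemma~\ref{lrearr}~(2). Multiplying the minor by
$\mon/\chain$, we find that $\mon$ is congruent modulo $I$ to a linear
combination of strictly heavier monomials of the same degree. There are only
finitely many monomials of that degree, so repeating this step leads to a
combination of $w$-dominated monomials.\qed

\subsection{The description of the substitution}\label{sspsi}

For $(r,c)\in\pos$, let $h(r,c)$ be the smallest of the rank bounds attached to
the rectangles that contain $(r,c)$:
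\[
h(r,c)=\min\{h_c,h_{c+1},\ldots,h_{r-1}\}.
\]
Take new indeterminates $a_{rj}$ and $b_{jc}$, where $r$ is a row, $c$ is a
column, and $1\le j\le d$. Define a $k$-algebra homomorphism
$\psi\colon P\to P[a_{rj},b_{jc}]$ by
\[
\psi(X_{rc})=\sum_{j=1}^{h(r,c)}a_{rj}b_{jc}\quad\text{if }r>c,
\qquad\qquad
\psi(X_{rc})=X_{rc}\quad\text{if }r<c.
\]

\begin{example}
Let $d=4$, $n=8$, $v=\{1,2,5,6\}$ and $w=\{3,5,7,8\}$. Then
$(h_1,\ldots,h_8)=(1,2,1,1,1,2,1,0)$, so that
\[
\psi(X_{32})=a_{31}b_{12}+a_{32}b_{22},\qquad
\psi(X_{76})=a_{71}b_{16}+a_{72}b_{26},
\]
and $\psi(X_{rc})=a_{r1}b_{1c}$ for all other $(r,c)\in\pos$. The $v$-chain
$X_{71}X_{42}$ lies in $\rect_3$ and so is not $w$-dominated; it has the same
image as the heavier monomial $X_{41}X_{72}$. The $v$-chain $X_{41}X_{32}$ is
$w$-dominated. The proof below detects it by the term
$a_{41}b_{11}\,a_{32}b_{22}$ of its image.
\end{example}

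\begin{lemma}\label{lpsi}
We have $\psi(I)=0$.
\end{lemma}

\begin{proof}
Fix $l$. For $(r,c)\in\rect_l$, the condition $j\le h(r,c)$ splits into a
condition on the row and a condition on the column:
\[
j\le\min\{h_l,\ldots,h_{r-1}\}
\qquad\text{and}\qquad
j\le\min\{h_c,\ldots,h_l\}.
\]
Let $a'_{rj}$ be $a_{rj}$ if the first holds and $0$ otherwise. Let $b'_{jc}$
be $b_{jc}$ if the second holds and $0$ otherwise. Then
$\psi(X_{rc})=\sum_{j=1}^{h_l}a'_{rj}b'_{jc}$ throughout $\rect_l$, so these
entries form a matrix of rank at most $h_l$. By Lemma~\ref{lrect}~(1), the
point $(\psi(X_{rc}))$ lies in $Y$ whatever values in $k$ are given to the
indeterminates. For $f\in I$, the polynomial $\psi(f)$ therefore vanishes
everywhere, and so it is zero.
\end{proof}

\subsection{Proof of Proposition~\ref{pindep}}\label{ssindep}

Let $f\in P$ be a non-zero linear combination of $w$-dominated monomials. By
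Lemma~\ref{lpsi}, it suffices to show that $\psi(f)\ne0$.

Let $\mon$ be a monomial of least weight among those that occur in $f$. The
\emph{depth} of an element of $\mon\cap\pos$ is the greatest length of a
$v$-chain in $\mon$ that ends with it. For $j\ge1$, let $\mon_j$ consist of the
elements of depth $j$, and let $\mon_0$ consist of the elements outside $\pos$,
all with the multiplicities that they have in $\mon$. For $j\ge1$ we have:
\begin{enumerate}
\item[(A)] \emph{$\mon_j$ contains no $v$-chain of length two.} Indeed, if
$\alpha>\beta$ in $\mon$, then $\beta$ is deeper than $\alpha$.
\item[(B)] \emph{If $(r,c)\in\mon_j$, then $j\le h(r,c)$.} Indeed, take a
$v$-chain of length $j$ in $\mon$ that ends with $(r,c)$. Its members have rows
$\ge r$ and columns $\le c$, so it lies in $\rect_l$ whenever $c\le l<r$. By
Lemma~\ref{lrect}~(2), $j\le h_l$ for all these $l$.
\end{enumerate}
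We compute the coefficient in $\psi(f)$ of the monomial
\[
\mu=\mon_0\cdot\prod_{j\ge1}\ \prod_{(r,c)\in\mon_j}a_{rj}b_{jc}.
\]

Let $\other$ be any monomial that occurs in $f$. Multiplying out $\psi(\other)$
gives one term for each way of labelling the factors $X_{rc}$ of $\other$,
repeated factors being labelled separately. A factor with $r>c$ receives a
label $j\in\{1,\ldots,h(r,c)\}$ and contributes $a_{rj}b_{jc}$. A factor with
$r<c$ receives the label $0$ and contributes itself.

Suppose that some labelling gives the term $\mu$, and let $\other_j$ be the
product of the factors labelled $j$. Then $\other_0=\mon_0$. For $j\ge1$,
comparing the exponents of the $a_{rj}$ and of the $b_{jc}$ shows that
$\other_j$ is a rearrangement of $\mon_j$. By (A) and Lemma~\ref{lrearr}~(1),
\[
\wt(\other)=\sum_{j\ge0}\wt(\other_j)\ \le\ \sum_{j\ge0}\wt(\mon_j)=\wt(\mon),
\]
with equality only if $\other_j=\mon_j$ for every $j$. Equality does hold, by
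the choice of $\mon$. Hence $\other=\mon$, and each factor with $r>c$ is
labelled by its depth.

Conversely, this one labelling of $\mon$ is allowed, by (B), and it gives
$\mu$. So the coefficient of $\mu$ in $\psi(f)$ equals the coefficient of
$\mon$ in $f$, which is not zero. This proves Proposition~\ref{pindep}, and
with it Theorem~\ref{tmain}.\qed

\section{Interpretations}\label{sinterpretation}

The substitution has a geometric meaning. We saw that $\psi$ kills $I$ and is
injective on the span of the $w$-dominated monomials. With
Proposition~\ref{pspan} this gives $\ker\psi=I$. Thus $\psi$ parametrizes a
dense subset of $Y$, and the tangent cone is a join:
\[
Y=\overline{Y_0+Y_1+\cdots+Y_d}.
\]
Here $Y_0$ is the linear space of points whose co-ordinates in $\pos$ vanish.
For $j\ge1$, a point of $Y_j$ is obtained from a matrix of rank at most one by
keeping the entries at those $(r,c)\in\pos$ with $h(r,c)\ge j$ and setting the
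rest to zero.

\subsection{The Gr\"obner basis interpretation}\label{ssgroebner}

Every minor of a rectangle $\rect_l$ has exactly one term that is, up to sign,
a $v$-chain. Fix a term order on $P$ for which this is always the initial term.
An example is the lexicographic order in which $X_{rc}$ exceeds $X_{r'c'}$ if
$r>r'$, or if $r=r'$ and $c<c'$.

\begin{proposition}\label{pgroebner}
The minors of size $h_l+1$ of the matrices $(X_{rc})_{(r,c)\in\rect_l}$, for
$1\le l\le n$, form a Gr\"obner basis of $I$. In particular they generate $I$.
\end{proposition}

\begin{proof}
These minors lie in $I$, so the ideal $J$ generated by their initial terms lies
in the initial ideal of $I$. By Lemma~\ref{lrect}~(2), the monomials outside
$J$ are exactly the $w$-dominated ones. By Theorem~\ref{tmain}, $J$ therefore
has the same Hilbert function as $I$, and so as the initial ideal of $I$. The
inclusion is thus an equality.
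\end{proof}

Up to sign, the minor whose initial term is a given $v$-chain is the ratio
$p_\theta/p_v$ of Pl\"ucker co-ordinates, where $\theta$ is the left side of
(\ref{edom}). For the minors in the proposition we have $v\le\theta\not\le w$.
Every $p_\theta$ with $\theta\not\le w$ vanishes on $Be^w$, and hence on $X_w$.
So the larger set $\{p_\theta/p_v\mid v\le\theta\not\le w\}$ is also a
Gr\"obner basis of $I$, which is the form of the result given in
\cite[\S5.1]{kr}.

\end{document}
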